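\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\quan}{\operatorname{quan}}
\newcommand{\sing}{\mathrm{sing}}

\begin{document}
\title[Fredholm realizations and fibered faces]
{Fredholm realizations of elliptic symbols on manifolds with corners: fibered faces}
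\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider families of manifolds with corners, of any codimension, whose faces carry compatible fibrations, together with all pseudodifferential calculi whose boundary orbits are the fibers and whose isotropy groups are simply connected and solvable. We show that the smooth K-theory groups of every such calculus are the fiberwise K-homology groups of a single compact space built from the fibrations. This extends the theorem of Albin and Melrose comparing the edge and $\phi$ calculi, and determines the obstruction to Fredholm realization for families of iterated edge, iterated fibered cusp, quasi-fibered boundary, $\Theta$ and $b$ operators.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\phi:M\to B$ be a fibration of a compact manifold with corners over a closed manifold, and let $H_1,\dots,H_\ell$ be the boundary hypersurfaces of $M$, assumed embedded. We say that $M$ has \emph{fibered faces} if every non-empty face $M_I=\bigcap_{i\in I}H_i$, $I\neq\emptyset$, is the total space of a fibration
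\begin{equation*}
\xymatrix{ Z_I \ar@{-}[r] & M_I \ar[d]_{\Phi_I} \ar[dr]^{\phi} & \\ & Y_I \ar[r] & B}
\end{equation*}
with $Y_I$ a compact manifold with corners fibered over $B$, and if for $I\subset J$ each fiber of $\Phi_J$ lies in a fiber of $\Phi_I$. Many different calculi of pseudodifferential operators have boundary models acting along these fibers. They share their elliptic symbols but not their Fredholm conditions. The Fredholm families of a calculus are classified, up to stable homotopy, by its smooth K-theory groups.

For a manifold with boundary the classical choices are the edge calculus \cite{Mazzeo} and the $\phi$ calculus \cite{MM}. Melrose and Rochon \cite{MR} computed the smooth K-theory of the $\phi$ calculus. The main theorem of Albin and Melrose \cite{AM}, proved with an adiabatic calculus joining the two, says that the edge calculus has the same groups and the same six term exact sequence. In both cases the obstruction to a Fredholm realization is the push-forward to the base of the obstruction of Atiyah and Bott \cite{AB}.

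In higher codimension, the classification by K-homology is known on a fixed manifold for three particular calculi. Nazaikinskii, Savin and Sternin obtained it for their edge-degenerate operators on stratified manifolds \cite{NSS1} and for $b$ operators on manifolds with corners \cite{NSS2}. Debord, Lescure and Rochon \cite{DLR} obtained it for iterated fibered cusp operators. The obstruction group of the $b$ calculus is described rationally by conormal homology in \cite{CLV}, and Thiry \cite{Thiry} has recently treated families with corners of codimension at most two. For a general Lie structure at infinity, Bohlen and Lescure \cite{BL} identify the group of Fredholm operators with the K-theory of a noncommutative tangent space. Related computations for single blow-ups and for groupoids with finitely many orbits are in \cite{DS} and \cite{So}.

In this paper we treat all codimensions, families, and a general class of calculi at once. We describe a calculus by its Lie groupoid $G\rightrightarrows M$, which for the edge and $\phi$ calculi is the double space with the faces not meeting the diagonal removed. Write $M^\circ$ and $M_I^\circ$ for the interiors of $M$ and $M_I$. A Hausdorff Lie groupoid $G$ will be called \emph{admissible} if
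\begin{enumerate}
\item[(i)] $M^\circ$ is invariant and $G|_{M^\circ}=M^\circ\times_BM^\circ$,
\item[(ii)] the remaining orbits are the fibers of the maps $\Phi_I|_{M_I^\circ}$,
\item[(iii)] the isotropy groups are connected, simply connected and solvable.
\end{enumerate}
The isomorphism type of the isotropy group may vary from point to point. We denote the smooth K-theory groups by $\cK^q_G(\phi)$, $q\in\bbZ_2$, and the groups defined by smoothing perturbations of the identity by $\cK^q_{G,-\infty}(\phi)$.

From the fibrations alone we construct in \S\ref{sec:quan} a compactification
\begin{equation*}
X=M^\circ\sqcup X_\infty,\qquad X_\infty=\bigsqcup_I Y_I\times\Delta_I^\circ,
\end{equation*}
where $\Delta_I^\circ$ is an open simplex of dimension $|I|-1$. The space $X_\infty$ is the homotopy colimit of the bases $Y_I$. For a locally compact space $Z$ over $B$ we write
\begin{equation*}
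K^B_q(Z)=KK^q_B(C_0(Z),C(B)).
\end{equation*}
A Fredholm family commutes with $C(X)$ modulo compact families, so it defines a class in this fiberwise K-homology of $X$, its \emph{quantization}.

\begin{thm}\label{MainThm}
For every admissible groupoid $G$, quantization gives isomorphisms
\begin{equation*}
\cK^q_G(\phi)\cong K^B_q(X),\qquad \cK^q_{G,-\infty}(\phi)\cong K^B_q(X_\infty).
\end{equation*}
They identify the six term exact sequence of the calculus with that of the pair $(X,X_\infty)$, in the sense that the diagram
\begin{equation*}
\xymatrix@C=16pt{
\cK^q_{G,-\infty}(\phi)\ar[r]\ar[d]^{\cong} & \cK^q_G(\phi)\ar[r]^-{\sigma}\ar[d]^{\cong} & K^q_c(T^*M/B)\ar[r]\ar[d]^{\cong} & \cK^{q+1}_{G,-\infty}(\phi)\ar[d]^{\cong}\\
K^B_q(X_\infty)\ar[r] & K^B_q(X)\ar[r] & K^B_q(M^\circ)\ar[r]^-{\pa} & K^B_{q+1}(X_\infty)}
\end{equation*}
commutes up to signs. In particular any two admissible groupoids have canonically isomorphic smooth K-theory groups, by isomorphisms preserving the symbol class and the families index.
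\end{thm}

For a manifold with boundary, $X$ is obtained by collapsing the fibers of the boundary, and the last statement applied to the $\phi$ and edge groupoids is the theorem of \cite{AM}.

\begin{cor}\label{CorObs}
Let $P$ be an elliptic family of order zero. There are a vector bundle $E'$ and a smoothing family $R$ such that $(P\oplus\Id_{E'})+R$ is Fredholm if and only if
\begin{equation*}
[\sigma(P)]\in\ker\bigl(K^0_c(T^*M/B)\cong K^B_0(M^\circ)\xrightarrow{\ \pa\ }K^B_1(X_\infty)\bigr).
\end{equation*}
The index of a Fredholm family is the image of its quantization under the push-forward $K_0^B(X)\to K^0(B)$.
\end{cor}

Admissibility can be read off from the vector fields, without constructing a double space. Let $\cV$ be a Lie structure at infinity on the fibers of $\phi$, and let $x_i$ be a defining function for $H_i$. We say that $\cV$ has \emph{finite type} if, for some $\nu$, it contains $(x_1\cdots x_\ell)^\nu W$ for every vector field $W$ tangent to the fibers of $\phi$. We say that $\cV$ is a \emph{pull-back near} an orbit if there is a submersion $p$, defined near the orbit and constant on it, such that the vector fields annihilated by $dp$ belong locally to $\cV$.

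\begin{thm}\label{AdmThm}
Suppose that the fibers of $\phi$ and of the $\Phi_I$ are connected. Let $\cV$ be a Lie structure of finite type which spans, along each $M_I^\circ$, the tangent spaces to the fibers of $\Phi_I$. If each boundary orbit is simply connected, or $\cV$ is a pull-back near it, then the holonomy groupoid of $\cV$ is admissible.
\end{thm}

Thus solvability of the isotropy groups and the Hausdorff property come for free. The main application is to manifolds with fibered corners \cite{ALMP,DLR}, which resolve stratified spaces.

\begin{cor}\label{CorFC}
Let $M\to B$ be a family of manifolds with fibered corners, all fibers being connected, and let $\widehat M$ be the associated family of stratified spaces, with singular set $\widehat M_{\sing}$. For the iterated edge, iterated fibered cusp and quasi-fibered boundary structures, quantization gives
\begin{equation*}
\cK^q_G(\phi)\cong K^B_q(\widehat M),\qquad \cK^q_{G,-\infty}(\phi)\cong K^B_q(\widehat M_{\sing}).
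\end{equation*}
In all three cases the obstruction of Corollary \ref{CorObs} is the image of the Atiyah--Bott class under $K^B_1(\pa M)\to K^B_1(\widehat M_{\sing})$.
\end{cor}

We also obtain the integral obstruction group for families of $b$ operators in every codimension, and the groups of the $\Theta$ calculus. To our knowledge the smooth K-theory had not been determined for the quasi-fibered boundary or $\Theta$ structures, even when $B$ is a point. Foliated boundaries and disconnected isotropy groups lie outside our hypotheses.

The use of logarithmic coordinates to attach simplices at infinity comes from \cite{NSS2}, and the induction over faces follows the pattern of \cite{NSS1,NSS2,DLR}. In those papers the inductive step rests on an explicit analysis of the model operators. Here we use only that the local K-group is cyclic, by Connes' Thom isomorphism, and that an iterated boundary map sends it onto $\bbZ$. This is why the argument does not depend on the calculus.

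In Section \ref{sec:alg} we describe the calculi and their smooth K-theory groups. In Section \ref{sec:quan} we construct $X$ and the quantization maps. In Section \ref{sec:pert} we compute $\cK^q_{G,-\infty}(\phi)$, and in Section \ref{sec:six} we complete the proofs of Theorem \ref{MainThm} and Corollary \ref{CorObs}. Section \ref{sec:ex} contains the examples. Theorem \ref{AdmThm} is proved in an appendix.

\section{Algebras of pseudodifferential operators}\label{sec:alg}

The fibers of $\phi$ are assumed to have positive dimension. The $H_i$ and $Z_I$ may be disconnected. Lie groupoids are second countable, and their range and source maps $r,s$ are submersions whose fibers have no boundary.

Fix an admissible groupoid $G$, with Lie algebroid $A$, and put $G_I=G|_{M_I^\circ}$. The anchor identifies $A$ with $T(M/B)$ over $M^\circ$. Since $M^\circ\hookrightarrow M$ is a homotopy equivalence, this gives a canonical identification $K^q_c(A^*)=K^q_c(T^*M/B)$.

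Let $\Psi^m_c(G)$ be the classical pseudodifferential operators on $G$ with compactly supported kernels \cite{NWX,ALN}. Those of order zero act on the Hilbert $C(B)$-module $\cE$ of fiberwise $L^2$ half-densities on $M^\circ$. Let $\overline\Psi$ be their norm closure, and $\bbK=\bbK(\cE)=C^*(G|_{M^\circ})$ the compact families.

Each $G_I$ is an extension of a proper groupoid by a family of solvable groups. Hence $G$ and its restrictions to locally closed unions of open faces are amenable. Their full and reduced $C^*$-algebras agree and are nuclear \cite{AR,CNQ}. Because $G$ is Hausdorff, the norm of an element in the regular representation at $m$ is lower semicontinuous in $m$. This has two consequences. First, $\phi$ is open on each open face, so these algebras are continuous fields over $B$. Second, the interior is dense in each fiber of $\phi$, so $C^*(G)$ and its multiplier algebra act faithfully on $\cE$, and the same holds fiber by fiber. With
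\begin{equation*}
\Sigma=\overline\Psi/\bbK,\qquad N=C^*(G)/\bbK=C^*(G|_{\pa M}),
\end{equation*}
the symbol sequence becomes
\begin{equation}\label{SymSeq}
0\longrightarrow N\longrightarrow\Sigma\xrightarrow{\ \sigma\ }C(S^*A)\longrightarrow0 .
\end{equation}
Invertibility in a unital $C(B)$-algebra can be tested on the fibers. So a family in $\overline\Psi$ is Fredholm on each fiber of $\phi$ if and only if it is invertible in $\Sigma$. The same statements hold for operators between vector bundles.

By a \emph{calculus} for $G$ we mean any algebra $\Psi^0$ with $\Psi^0_c(G)\subset\Psi^0\subset\overline\Psi$, together with an ideal of smoothing operators $\Psi_c^{-\infty}(G)\subset\Psi^{-\infty}\subset C^*(G)$. The small edge, $\phi$ and $b$ calculi are examples, since their kernels vanish to infinite order at the faces removed from the double space.

As in \cite{MR,AM}, $\cK^0_G(\phi)$ consists of the Fredholm families $P\in\Psi^0(E,F)$ modulo bundle isomorphisms, smooth homotopy and addition of identity operators. The group $\cK^0_{G,-\infty}(\phi)$ is defined in the same way from Fredholm families $\Id+R$ with $R\in\Psi^{-\infty}(E)$. The odd groups are defined by suspension: they are the kernels of the restriction of the even groups from the base $B\times\mathbb S^1$ to $B\times\{1\}$.

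Let $\mu:C(M)\to\Sigma$ be the action by multiplication, with mapping cone
\begin{equation*}
C_\mu=\{(f,a)\in C(M)\oplus C_0([0,1),\Sigma):a(0)=\mu(f)\}.
\end{equation*}
Writing $S$ for suspension, \eqref{SymSeq} gives
\begin{equation}\label{ConeSeq}
0\longrightarrow SN\longrightarrow C_\mu\longrightarrow C_0(A^*)\longrightarrow0 .
\end{equation}

\begin{lemma}\label{Smooth}
For any calculus, $\cK^q_G(\phi)=K_q(C_\mu)$ and $\cK^q_{G,-\infty}(\phi)=K_q(SN)$.
\end{lemma}

\begin{proof}
For the norm closures, with continuous homotopies, the even groups are by definition the relative K-group of $\mu$ and $K_1(N)$. The former is $K_0(C_\mu)$; see \cite[\S2]{BL}. The Fredholm condition is open and the calculus is dense. So every Fredholm element of the closure is joined by a Fredholm segment to an element of the calculus. Likewise every Fredholm path between elements of the calculus can be replaced by a polygonal one with vertices in the calculus, and then parametrized smoothly. This proves the even case, and the odd case follows by taking the base $B\times\mathbb S^1$.
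\end{proof}

No functional calculus or spectral invariance is needed here. The six term sequence of the calculus is the K-theory sequence of \eqref{ConeSeq}.

\section{Compactification and quantization}\label{sec:quan}

Choose the defining functions with $0\le x_i\le1$ and set, on $M^\circ$,
\begin{equation*}
t_i=\log(1/x_i),\qquad \theta=\frac{(t_1,\dots,t_\ell)}{1+t_1+\dots+t_\ell}.
\end{equation*}
Let $\Delta_I\subset\bbR^\ell$ be the simplex spanned by the basis vectors $e_i$, $i\in I$. Its relative interior $\Delta_I^\circ$ is a point when $|I|=1$. The closure of the graph of $\theta$ in $M\times[0,1]^\ell$ is
\begin{equation*}
\widetilde M=M^\circ\sqcup\bigsqcup_IM_I\times\Delta_I^\circ .
\end{equation*}
Indeed, a limit point $(m,\theta)$ with $m\in M_J^\circ$ must have $\theta\in\Delta_J$, and every such point is reached along $t_i=\lambda\theta_i+\sqrt\lambda$, $i\in J$, as $\lambda\to\infty$.

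Identify $(m,\theta)$ with $(m',\theta)$ when $\theta\in\Delta_I^\circ$ and $\Phi_I(m)=\Phi_I(m')$. This relation is closed, because the fibers of $\Phi_J$ lie in those of $\Phi_I$ for $I\subset J$. The quotient is the compact metrizable space $X$ of the introduction. It does not depend on the $x_i$, since changing them changes $t$ by a bounded amount.

Let $\cI$ be a collection of index sets which is closed under passing to non-empty subsets. Then
\begin{equation*}
O_\cI=M^\circ\cup\bigcup_{I\in\cI}M_I^\circ,\qquad X_\cI=\bigcup_{I\in\cI}Y_I\times\Delta_I^\circ
\end{equation*}
are, respectively, open and invariant in $M$ and closed in $X$. Let $N_\cI$ be the ideal $C^*(G|_{O_\cI})/\bbK$ of $N$. Continuous functions on $\widetilde M$, and so on $X$, act on $\cE$ by multiplication.

\begin{lemma}\label{Local}
\begin{enumerate}
\item[(a)] If $P\in\overline\Psi$ and $g\in C(X)$, then $[P,g]\in\bbK$.
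\item[(b)] If $a\in C^*(G|_{O_\cI})$, and $g\in C(\widetilde M)$ vanishes at all boundary points $(m,\theta)$ with $m\in O_\cI$, then $ga\in\bbK$. In particular $C_0(X\setminus X_\cI)$ annihilates $N_\cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\gamma_n\in G|_{M^\circ}$ converges to $\gamma\in G_J$. The functions $r^*x_i$ and $s^*x_i$ define the same hypersurface of $G$, so their ratio is smooth and positive. Hence $t(r\gamma_n)-t(s\gamma_n)$ is bounded and $\theta(r\gamma_n)-\theta(s\gamma_n)\to0$. Along a subsequence both converge to a point of $\Delta_I^\circ$ for some $I\subset J$. Since $\Phi_J(r\gamma)=\Phi_J(s\gamma)$, we have $\Phi_I(r\gamma)=\Phi_I(s\gamma)$. So along this subsequence $r\gamma_n$ and $s\gamma_n$ have the same limit in $X$.

Now let $P\in\Psi^0_c(G)$, and let $f,g\in C(X)$ have disjoint supports. By the previous paragraph, the kernel of $fPg$ is supported in a compact subset of $M^\circ\times_BM^\circ$. This set misses the diagonal, so $fPg\in\bbK$.

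We conclude with Kasparov's argument. Represent $\bbL(\cE)/\bbK$ faithfully on a Hilbert space. For real $g\in C(X)$ let $p_j$ be the spectral projection of $[j\epsilon,(j+1)\epsilon)$. Then $p_iPp_j=0$ for $|i-j|\ge2$. Comparing $g$ with $\sum j\epsilon p_j$ gives $\|[P,g]\|\le4\epsilon\|P\|$ in the quotient. This proves (a).

For (b) we may take $a\in C_c(G|_{O_\cI})$. The kernel $g(r\gamma)a(\gamma)$ then extends to a continuous compactly supported function on $G$ vanishing over $\pa M$, so it lies in $\bbK$. A boundary point $(m,\theta)$ with $m\in O_\cI$ maps into $X_\cI$, which gives the last statement.
\end{proof}

We use Kasparov's theory $KK_B$ for $C(B)$-algebras \cite{Kas}, and the following known facts.

\begin{enumerate}
\item[(K1)] An extension of $C(B)$-algebras whose quotient is separable, nuclear and continuous over $B$ has a $C(B)$-linear completely positive contractive section \cite{Bauval}; see also \cite{Gabe}. It therefore has a class in $KK^1_B$ and induces six term exact sequences.
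\item[(K2)] If $Y\to B$ is a bundle of compact manifolds with boundary, then $C(Y)$ and $C_0(T^*Y^\circ/B)$ are dual in the tensor category $KK_B$ \cite[\S\S5, 7]{EM}. Thus, naturally in the separable $C(B)$-algebra $D$,
\begin{equation*}
KK^*_B(D\otimes_BC(Y),C(B))\cong KK^*_B(D,C_0(T^*Y^\circ/B)).
\end{equation*}
\item[(K3)] Assigning to an elliptic symbol a family of pseudodifferential operators on the fibers of $M^\circ$ gives an isomorphism $K^q_c(T^*M/B)\to K^B_q(M^\circ)$. This is the second Poincar\'e duality of \cite{Kas,EM}; see also \cite{MR}.
\end{enumerate}

Corners in (K2) and (K3) can be rounded, which changes neither the interior nor the homotopy type over $B$.

The algebras to which we apply (K1) are built by extensions and tensor products over $B$ from the $C^*(G_I)$ and from commutative algebras $C_0(Z)$ with $Z\to B$ open. They are all separable, nuclear and continuous. Note here that $M^\circ$ and the $Y_I\times\Delta_I^\circ$ map openly to $B$.

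A \emph{pairing} of such an algebra $D$ with a commutative one $C$ is a $C(B)$-linear $*$-homomorphism
\begin{equation*}
\tau:D\otimes_BC\longrightarrow\bbL(\mathcal F)/\bbK(\mathcal F),
\end{equation*}
where $\mathcal F$ is a countably generated Hilbert module over $R=C(B)$ or $R=SC(B)$. By (K1) it has a class $[\tau]\in KK^1_B(D\otimes_BC,R)$. Since $K_q(D)=KK^q_B(C(B),D)$, we obtain a slant product
\begin{equation*}
\tau_*:K_q(D)\longrightarrow KK_B^{q+1}(C,R),\qquad u\longmapsto(u\otimes1_C)\otimes[\tau].
\end{equation*}

\begin{lemma}\label{Ladder}
Suppose that $J\subset D$ and $C'\subset C$ are ideals, with $D/J$ and $C/C'$ continuous over $B$, and that $\tau$ vanishes on $J\otimes_BC'$. Let $\tau'$ and $\tau''$ be the induced pairings of $J$ with $C/C'$ and of $D/J$ with $C'$. Then $\tau'_*$, $\tau_*$, $\tau''_*$ map the six term K-theory sequence of $(D,J)$ to the six term sequence of $(C,C')$ in $KK_B(\,\cdot\,,R)$, commuting up to signs.
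\end{lemma}

\begin{proof}
Only the squares containing boundary maps need an argument. The pairing descends to $W=(D\otimes_BC)/(J\otimes_BC')$, and there is an extension
\begin{equation*}
0\to(J\otimes_BC/C')\oplus(D/J\otimes_BC')\to W\to D/J\otimes_BC/C'\to0 .
\end{equation*}
Dividing by one summand of the ideal at a time shows that its class has components $\pa_J\otimes1$ and $1\otimes\pa_{C'}$, where $\pa_J$ and $\pa_{C'}$ are the classes of the two given extensions. The class of an extension is annihilated by the inclusion of the ideal into the middle algebra. Composing with the class of $\tau$ on $W$ gives
\begin{equation*}
(\pa_J\otimes1)\otimes[\tau']+(1\otimes\pa_{C'})\otimes[\tau'']=0 .
\end{equation*}
Now take the slant product with an element of $K_*(D/J)$.
\end{proof}

By Lemma \ref{Local}, multiplication in $\bbL(\cE)/\bbK$ defines, for $\cI'\subset\cI$, a pairing
\begin{equation}\label{SubPair}
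\text{of}\quad N_\cI/N_{\cI'}\quad\text{with}\quad C_0(X_\cI\setminus X_{\cI'}).
\end{equation}
In particular it defines a pairing $\tau_\infty$ of $N$ with $C(X_\infty)$. When $\cI\setminus\cI'=\{I\}$ we get a pairing $\tau_I$ of $C^*(G_I)$ with $C(Y_I)\otimes C_0(\Delta_I^\circ)$. It depends only on $I$, since it can always be computed with $\cI$ the collection of non-empty subsets of $I$. It satisfies
\begin{equation}\label{Central}
\tau_I(a\otimes f\otimes h)=\tau_I\bigl((\Phi_I^*f)a\otimes1\otimes h\bigr).
\end{equation}
To see this, take that smallest $\cI$. Extend $f\otimes h$ and $1\otimes h$ to functions $g,g'\in C(X)$ vanishing on $X_{\cI'}$, and extend $\Phi_I^*f$ to $\tilde f\in C(M)$. Then Lemma \ref{Local}(b) applies to $g-\tilde fg'$.

There is also a pairing $\tau_\mu$ of $C_\mu$ with $C(X)$, on the module $S\cE$. Given $(f,a)\in C_\mu$, lift $a$ to a path in $C_0([0,1),\overline\Psi)$ starting at $f$. The lift is unique modulo $S\bbK=\bbK(S\cE)$. It commutes with $C(X)$ modulo $S\bbK$, because $f$ commutes with $C(X)$ exactly. This pairing vanishes on $SN\otimes_BC_0(M^\circ)$, and the induced pairing of $SN$ with $C(X_\infty)$ is the suspension of $\tau_\infty$.

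Using Lemma \ref{Smooth} and Bott periodicity, we define the quantization maps by
\begin{equation*}
(\tau_\mu)_*:\cK^q_G(\phi)\to K^B_q(X),\qquad(\tau_\infty)_*:\cK^q_{G,-\infty}(\phi)\to K^B_q(X_\infty).
\end{equation*}
The next lemma shows that these are the usual maps. We fix the sign conventions so that the universal sign in it is $+1$.

\begin{lemma}\label{Usual}
Up to a universal sign, $(\tau_\mu)_*$ sends a Fredholm family $P$ to the class of the Kasparov module defined by $P$ and the action of $C(X)$. The induced pairing of $C_0(A^*)$ with $C_0(M^\circ)$ gives the map in \textup{(K3)}.
\end{lemma}

\begin{proof}
By suspension it suffices to treat the even groups. Let $C$ be $C(X)$ or $C_0(M^\circ)$, acting on $\ell^2\otimes\cE$. Let $\fD$ be the algebra of operators commuting with $C$ modulo compact operators. Let $\mathfrak C\subset\fD$ be the ideal of those whose products with $C$ are compact, and $\fD_0$ the exact commutant of $C$. In both cases our pairing is pulled back from the pairing of $C$ with the mapping cone of $\fD_0\to\fD/\mathfrak C$, defined as $\tau_\mu$ was.

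The slant product of a projection $p$ is the class of the extension $c\mapsto pc$ of $C$. By (K1) this formula makes sense for the larger algebra, and it is natural. For a bundle $E$ on $M$, the bundle $E\oplus\ell^2$ is trivialized by a unitary commuting with $C$. So after adding the identity of $\ell^2\otimes\cE$, which changes neither class, $P$ becomes an invertible element of $\fD/\mathfrak C$. For such an element the assertion is the standard correspondence between $K_1(\fD/\mathfrak C)$ and Kasparov modules; compare \cite[Chapter 8]{HR}.
\end{proof}

\section{Fredholm perturbations of the identity}\label{sec:pert}

In this section we show that $(\tau_\infty)_*$ is an isomorphism. The main step is to do so for each $\tau_I$. Throughout, $K_*=K_0\oplus K_1$. We begin with a standard localization principle.

\begin{lemma}\label{Fiberwise}
Let $Z$ be a finite simplicial complex or a Euclidean space, and $D$ a separable $C_0(Z)$-algebra. If $K_*(D_z)=0$ for all $z$, then $K_*(D)=0$. Consequently a class in $KK^*_B(D_1,D_2)$ which induces isomorphisms on the K-theory of all fibers induces an isomorphism $K_*(D_1)\to K_*(D_2)$.
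\end{lemma}

\begin{proof}
A Euclidean space may be replaced by a sphere, with zero fiber at infinity. Argue by induction on $\dim Z$. By the inductive hypothesis and the Mayer--Vietoris sequence, a non-zero class in $K_*(D)$ has non-zero restriction to some closed simplex of top dimension. Repeated subdivision gives nested simplices, shrinking to a point $z$, on all of which the class is non-zero. This contradicts the continuity of K-theory, since $D_z$ is the inductive limit of the restrictions.

For the last statement, apply this to a mapping cone of the class in the triangulated category $KK_B$ \cite{MN}. Restriction to a fiber is an exact functor, so the fibers of the cone have trivial K-theory.
\end{proof}

Fix $I$. The algebra $D=C^*(G_I)$ is a $C_0(Y_I^\circ)$-algebra. For open $V\subset Y_I^\circ$ let $D(V)=C_0(V)D$. By a \emph{ball} we mean an open set diffeomorphic to a Euclidean space.

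We will use the adiabatic groupoid $\mathcal G^{\ad}$ of a Lie groupoid $\mathcal G$. It lies over $[0,1]$, with fiber the algebroid $A\mathcal G$ at $0$ and fiber $\mathcal G$ elsewhere. Evaluation at $0$ is an isomorphism in K-theory, so evaluation at $1$ defines an index map $K_c^*(A^*\mathcal G)\to K_*(C^*(\mathcal G))$. This map commutes with the boundary maps associated to open invariant subsets. For the pair groupoid of $\bbR^n$ it is the Atiyah--Singer index $K^*_c(T^*\bbR^n)\to\bbZ$, an isomorphism \cite[\S II.5]{ConnesBook}.

\begin{lemma}\label{Cyclic}
If $V\subset Y_I^\circ$ is a ball, then $K_*(D(V))\cong\bbZ$.
\end{lemma}

\begin{proof}
This is the Connes--Thom argument, used for bundles of solvable groups in \cite{Nistor}. We give it without assuming local triviality.

The fibration $M_I^\circ\to Y_I^\circ$ has a section over $V$, which meets each orbit over $V$ once and transversally. So $D(V)$ is Morita equivalent to $C^*(\mathcal S)$, where $\mathcal S\to V$ is the smooth family of isotropy groups along the section. The algebroid of $\mathcal S$ is a vector bundle over $V$, so its total space is Euclidean and has K-theory $\bbZ$. It remains to show that the index map of $\mathcal S$ is an isomorphism, that is, that $C^*(\mathcal S^{\ad}|_{[0,1)})$ has trivial K-theory. By Lemma \ref{Fiberwise} it suffices to do this for a single group $\mathcal S_y$.

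A non-trivial simply connected solvable Lie group has the form $\mathcal S'\rtimes_\alpha\bbR$, with $\mathcal S'$ of the same kind. Its adiabatic groupoid is $(\mathcal S')^{\ad}\rtimes\bbR$, where $u\in\bbR$ acts over $t\in[0,1]$ by $\alpha_{tu}$. By induction, $C^*(\mathcal S_y^{\ad}|_{[0,1)})$ is an iterated crossed product of $C_0([0,1))$ by $\bbR$. Its K-theory vanishes by Connes' Thom isomorphism $K_q(C\rtimes\bbR)\cong K_{q+1}(C)$ \cite{Connes}.
\end{proof}

When $B$ is a point, restricting $\tau_I$ to functions on the simplex gives a map
\begin{equation*}
\varepsilon_I:K_*(C^*(G_I))\longrightarrow KK^*(C_0(\Delta_I^\circ),\bbC)\cong\bbZ .
\end{equation*}

\begin{lemma}\label{Onto}
Suppose that $B$ is a point. For every non-empty open $V\subset Y_I^\circ$, the map $K_*(D(V))\to\bbZ$ induced by $\varepsilon_I$ is onto.
\end{lemma}

\begin{proof}
Relabel so that $I=\{1,\dots,k\}$. Put $I_j=\{1,\dots,j\}$, $F_j=M_{I_j}^\circ$ and $F_0=M^\circ$. Then $F_{j-1}$ is open in the locally closed invariant set $F_{j-1}\cup F_j$, which gives boundary maps
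\begin{equation*}
\pa_j:K_*(C^*(G|_{F_j}))\longrightarrow K_*(C^*(G|_{F_{j-1}})).
\end{equation*}
We claim that
\begin{equation}\label{Iterated}
\varepsilon_I=\pm\,\pa_1\circ\dots\circ\pa_k:K_*(D)\longrightarrow K_*(\bbK)=\bbZ .
\end{equation}

For $j=1$ the simplex is a point, and the restricted pairing is the Busby invariant of the extension defining $\pa_1$. So $\varepsilon_{I_1}=\pm\pa_1$. For $j\ge2$, take in \eqref{SubPair} for $\cI$ the non-empty subsets of $I_j$, and for $\cI'$ those not containing $I_{j-1}$. Restricting to functions of $\theta$ gives a pairing of $C^*(G|_{F_{j-1}\cup F_j})$ with $C_0(\Delta^\circ_{I_{j-1}}\cup\Delta^\circ_{I_j})$. By Lemma \ref{Local}(b), the ideal $C^*(G|_{F_{j-1}})$ pairs trivially with the ideal $C_0(\Delta^\circ_{I_j})$. The set $\Delta^\circ_{I_{j-1}}\cup\Delta^\circ_{I_j}$ is a half-space, so its boundary map in K-homology is an isomorphism. Lemma \ref{Ladder} now gives $\varepsilon_{I_j}=\pm\varepsilon_{I_{j-1}}\circ\pa_j$, proving \eqref{Iterated}.

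Choose a coordinate neighborhood $U\cong[0,1)^k\times\bbR^{n-k}$ in $M$ of a point of $F_k$ over $V$, so small that $U\cap F_k$ lies over $V$. Put $U_j=U\cap F_j$. The index maps of $G|_U$, followed by the inclusion of this open subgroupoid in $G$, commute with boundary maps. So there is a commutative diagram
\begin{equation*}
\xymatrix{
K^*_c(A^*|_{U_k})\ar[r]\ar[d] & K^*_c(A^*|_{U_{k-1}})\ar[r]\ar[d] & \cdots\ar[r] & K^*_c(T^*U_0)\ar[d]\\
K_*(D(V))\ar[r]^-{\pa_k} & K_*(C^*(G|_{F_{k-1}}))\ar[r] & \cdots\ar[r]^-{\pa_1} & \bbZ .}
\end{equation*}
The maps in the top row are isomorphisms, because the total space of $A^*$ over $U_{j-1}\cup U_j$ is a half-space. The right vertical map is an isomorphism since $U_0\cong\bbR^n$. Hence the composite of the bottom row is onto.
\end{proof}

\begin{proposition}\label{Graded}
For any $B$ and $I$, the map
\begin{equation*}
(\tau_I)_*:K_q(C^*(G_I))\longrightarrow K^B_{q+1}(Y_I\times\Delta_I^\circ)
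\end{equation*}
is an isomorphism.
\end{proposition}

\begin{proof}
Write $Y=Y_I$. By Bott periodicity and (K2), $[\tau_I]$ corresponds to a class in $KK_B^*(D,C_0(T^*Y^\circ/B))$, whose action on K-theory is $(\tau_I)_*$. Restriction to a point $b\in B$ preserves tensor products and duality. It takes $\tau_I$ to the corresponding pairing for the admissible groupoid $G|_{\phi^{-1}(b)}$. By Lemma \ref{Fiberwise} we may therefore assume that $B$ is a point.

For compact $L\subset Y$ put $k(L)=KK^*(C_0(L\times\Delta_I^\circ),\bbC)$. If $V\subset Y^\circ$ is open and $V\subset L$, then \eqref{Central} shows that $\tau_I$ induces a pairing of $D(V)$ with $C_0(L\times\Delta_I^\circ)$. This gives maps $K_*(D(V))\to k(L)$, natural in the pair $(V,L)$. Now $K_*(D(V))$ is the limit of the groups for relatively compact open subsets of $V$. So we obtain natural maps
\begin{equation*}
\beta_V:K_*(D(V))\longrightarrow k(V):=\varinjlim_{L\subset V\text{ compact}}k(L).
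\end{equation*}
Using a collar we have $k(Y^\circ)=k(Y)$, and $\beta_{Y^\circ}=(\tau_I)_*$.

The maps $\beta_V$ are compatible with Mayer--Vietoris sequences. Indeed, given pairs $(V_1,L_1)$ and $(V_2,L_2)$ as above, apply Lemma \ref{Ladder} to the inclusions
\begin{equation*}
(V_1\cap V_2,L_1\cap L_2)\subset(V_2,L_2),\qquad(V_1,L_1)\subset(V_1\cup V_2,L_1\cup L_2).
\end{equation*}
The first ladder maps to the second, and this map is the identity on the relative terms, which belong to $V_2\setminus V_1$ and $L_2\setminus L_1$. The two ladders therefore splice to a map of Mayer--Vietoris sequences, commuting up to signs. Passing to the limit over relatively compact subsets gives such a map for any two open subsets of $Y^\circ$.

If $V$ is a ball, then $k(V)=k(\mathrm{pt})\cong\bbZ$ and $\beta_V$ is induced by $\varepsilon_I$. By Lemmas \ref{Cyclic} and \ref{Onto} it is a surjection $\bbZ\to\bbZ$, hence an isomorphism. Cover $Y^\circ$ by countably many balls whose finite intersections are balls or empty. By induction and the five lemma, $\beta_V$ is an isomorphism for every finite union of these. Both sides commute with increasing unions, so $\beta_{Y^\circ}$ is an isomorphism.
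\end{proof}

\begin{theorem}\label{Smoothing}
Quantization is an isomorphism $\cK^q_{G,-\infty}(\phi)\to K^B_q(X_\infty)$.
\end{theorem}

\begin{proof}
List the index sets in order of non-decreasing cardinality, and let $\cI_j$ consist of the first $j$ of them. Apply Lemma \ref{Ladder} to the pairing of $N_{\cI_j}$ with $C(X_{\cI_j})$, and to the ideals $N_{\cI_{j-1}}$ and $C_0(X_{\cI_j}\setminus X_{\cI_{j-1}})$. The pairing induced on the quotient is $\tau_I$, where $I$ is the $j$th set. By Proposition \ref{Graded}, the five lemma and induction,
\begin{equation*}
K_{q+1}(N_{\cI_j})\longrightarrow K^B_q(X_{\cI_j})
\end{equation*}
is an isomorphism for every $j$. The last of these maps is $(\tau_\infty)_*$.
\end{proof}

\section{The six term sequence}\label{sec:six}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Apply Lemma \ref{Ladder} to $\tau_\mu$ and the ideals $SN\subset C_\mu$ and $C_0(M^\circ)\subset C(X)$. By \eqref{ConeSeq} and Lemma \ref{Smooth}, this gives the diagram in the theorem. The map on $\cK^q_{G,-\infty}(\phi)$ is an isomorphism by Theorem \ref{Smoothing}. The map on $K_c^q(T^*M/B)$ is an isomorphism by Lemma \ref{Usual} and (K3). By the five lemma so is the map on $\cK^q_G(\phi)$.

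Neither the bottom row nor the isomorphism (K3) depends on $G$. So for two admissible groupoids, quantization for one followed by the inverse of quantization for the other is an isomorphism preserving symbol classes. By Lemma \ref{Usual}, restricting the quantization of $P$ along $C(B)\to C(X)$ gives the index of $P$ in $KK_B(C(B),C(B))=K^0(B)$. Hence the index is preserved too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorObs}]
The statement about the index has just been shown, and exactness shows that the condition on the symbol is necessary.

Suppose that it holds. By Theorem \ref{MainThm} there is a Fredholm family $P'$ with $[\sigma(P')]=[\sigma(P)]$. After adding identity operators and applying bundle isomorphisms, there is a path of elliptic symbols $\sigma_t$ from $\sigma(P')$ to $\sigma(P)\oplus\Id$. The path $\sigma_0^{-1}\sigma_t$ starts at the identity, so it lifts to a path of invertible elements under the surjection in \eqref{SymSeq}. Hence $\sigma(P)\oplus\Id$ is the symbol of a Fredholm family in the norm closure. That family differs from $P\oplus\Id$ by an element of $C^*(G)$, with bundle coefficients. Take for $R$ a sufficiently close approximation to this element in $\Psi_c^{-\infty}(G)$.
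\end{proof}

Consider the case of a single hypersurface with fibration $\Phi:\pa M\to Y$. Then $X_\infty=Y$, and $C(X)$ is the algebra $\mathcal C_\Phi(M)$ of \cite{MR,AM}. The edge and $\phi$ groupoids are admissible, with isotropy groups $\bbR^h\rtimes\bbR_+$ and $\bbR^{h+1}$, where $h$ is the fiber dimension of $Y\to B$.

The resulting isomorphism is the adiabatic map of \cite{AM}. Indeed, a fully elliptic adiabatic family is invertible modulo compact families \cite[\S2]{AM}. It commutes with $g\in\mathcal C_\Phi(M)$ modulo compact families, because $g(\zeta)-g(\zeta')$ vanishes on the diagonal and on both front faces of the adiabatic double space. It is thus a homotopy between the quantizations of its two ends.

\section{Fibered corners and other examples}\label{sec:ex}

On a manifold with fibered corners \cite[Definition 1.1]{DLR} each hypersurface has a fibration $\pi_i:H_i\to S_i$, and hypersurfaces with a common point are totally ordered. If $H_i<H_j$, then $H_i\cap H_j$ is the preimage under $\pi_j$ of a boundary hypersurface of $S_j$, and $\pi_i$ factors through $\pi_j$ there. All boundary hypersurfaces of $S_j$ arise in this way. In a family, the $S_i$ fiber over $B$ compatibly with $\phi$.

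Taking $\Phi_I$ to be the restriction of $\pi_{\max I}$ gives $M$ fibered faces. The stratified space $\widehat M$ is obtained by collapsing the fibers of all the $\pi_i$. Its singular strata are the interiors $S_j^\circ$. The map $(m,\theta)\mapsto m$ descends to a map $X\to\widehat M$ which is the identity on $M^\circ$.

\begin{lemma}\label{Collapse}
The maps $X\to\widehat M$ and $X_\infty\to\widehat M_{\sing}$ induce isomorphisms on $K^B_*$.
\end{lemma}

\begin{proof}
The preimage $X_j$ of $S_j^\circ$ consists of the classes of the points $(m,\theta)$ for which $H_j$ is the least hypersurface containing $m$. For these points $\theta$ is supported on indices $i\ge j$. Consider
\begin{equation*}
(m,\theta)\longmapsto(m,(1-u)\theta+ue_j),\qquad0\le u\le1 .
\end{equation*}
For $u<1$ the greatest index in the support of $\theta$ is unchanged, and for $u=1$ we use that $\pi_j$ factors through $\pi_i$. So this homotopy respects the identifications defining $X$. It is a proper deformation retraction over $S_j^\circ$ of $X_j$ onto $S_j^\circ\times\{e_j\}$. Hence $K^B_*(X_j)\to K^B_*(S_j^\circ)$ is an isomorphism.

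All these spaces map openly to $B$, so (K1) applies. Filter $\widehat M$ by closed unions of strata and use the five lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorFC}]
We check the hypotheses of Theorem \ref{AdmThm}. As usual the defining functions are chosen so that $x_i$ is constant on the fibers of $\pi_j$ when $H_i<H_j$. Near a point of $M_I^\circ$, with $I=\{1<\dots<k\}$, there are coordinates $(b,x_1,y_1,\dots,x_k,y_k,z)$, with $b$ coordinates on $B$, such that
\begin{equation*}
\pi_j=(b,x_1,y_1,\dots,x_{j-1},y_{j-1},y_j)\quad\text{on }H_j .
\end{equation*}
Put $v_j=x_j\cdots x_k$. Each of the three structures is spanned by the $\pa_z$, the $v_j\pa_{y_j}$, and one more vector field for each $j$, namely
\begin{equation*}
v_j\pa_{x_j},\qquad x_jv_j\pa_{x_j},\qquad v_j(x_j\pa_{x_j}-x_{j-1}\pa_{x_{j-1}}),
\end{equation*}
for the iterated edge \cite{ALMP}, iterated fibered cusp \cite{DLR} and quasi-fibered boundary \cite{CDR,KR} structures respectively. In the last case the second term is omitted for $j=1$, and $x_k$ is first multiplied by the defining functions of the hypersurfaces not in $I$.

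All three structures have finite type, and along $M_I^\circ$ only the $\pa_z$ survive as vector fields. The functions $y_i$ are obtained by extending functions pulled back from the bases $S_j$, $j\ge i$, which agree at the corners. They can therefore be chosen on a neighborhood of an entire orbit. With $p=(b,x_1,y_1,\dots,x_k,y_k)$, the frames above show that each structure is a pull-back near the orbit.

The three holonomy groupoids are thus admissible. Theorem \ref{MainThm} and Lemma \ref{Collapse} give the isomorphisms. The description of the obstruction follows from the naturality of $\pa$ under $(M,\pa M)\to(\widehat M,\widehat M_{\sing})$.
\end{proof}

We mention three further cases of Theorem \ref{MainThm}.

\emph{Families of $b$ operators.} Let $B$ be connected. The $b$ groupoid of the family, as used in \cite{Thiry}, restricts to $F\times_BF\times\bbR_+^{|I|}$ over each component $F$ of $M_I^\circ$. It is admissible with $Y_I=B\times\pi_0(M_I)$. So $X_\infty=B\times\Lambda$, where the dual complex $\Lambda$ has one simplex of dimension $|I|-1$ for each component of $M_I$. The obstruction group is therefore
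\begin{equation*}
\cK^1_{G,-\infty}(\phi)\cong KK^1(C(\Lambda),C(B)),
\end{equation*}
integrally and in every codimension.

\emph{Structures vanishing at the boundary.} Let $\phi$ have connected fibers with boundary, and let $\cV$ be any Lie structure of finite type whose vector fields vanish on $\pa M$. The $\Theta$ structure of \cite{EMM}, which models asymptotically complex hyperbolic manifolds, is an example. The boundary orbits are points, so Theorem \ref{AdmThm} applies with $X=M$. Hence $\cK^q_G(\phi)\cong K^B_q(M)$, and the obstruction is exactly that of Atiyah and Bott.

\emph{Products.} If $B$ is a point, the product of two admissible groupoids is admissible for the product fibrations, and its space $X_\infty$ is the join of those of the factors. For a product of two asymptotically hyperbolic manifolds the obstruction thus lies in $K_1(\pa M*\pa M')$.

\appendix
\section{The holonomy groupoid}

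In this appendix we prove Theorem \ref{AdmThm}. Recall that a Lie structure $\cV$ is the space of sections of a Lie algebroid $A$ whose anchor is tangent to the fibers of $\phi$ and to all the $H_i$, and is an isomorphism onto $T(M/B)$ over $M^\circ$.

By Debord's theorem \cite{Debord}, $A$ is the algebroid of a Lie groupoid $G$, the holonomy groupoid, with the following properties. Its source fibers are connected and Hausdorff, and every smooth local section of both $r$ and $s$ consists of units. The construction uses only flows of elements of $\cV$, which preserve the faces, so it applies in the presence of corners; compare \cite{ALN}. In general $G$ need not be Hausdorff.

Under the hypotheses of the theorem, $G$ satisfies (i) and (ii). Fix $m\in M_I^\circ$, with isotropy group $G^m_m$ and isotropy Lie algebra $\fg_m=\ker(A_m\to T_mM)$. The first lemma is an Artin--Rees type argument, as in \cite{LGR}. The second is a variant of Yorke's lower bound for periods \cite{Yorke}.

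\begin{lemma}\label{Real}
Every $\xi\in\fg_m$ is the value at $m$ of some $V\in\cV$ such that both the linearization $T$ of $V$ on $T_mM$, and the map induced by $\ad V$ on $A_m$, have only real eigenvalues.
\end{lemma}

\begin{proof}
Take coordinates $(x,y,z)$ at $m$, with $x=(x_i)_{i\in I}$ and $\Phi_I=y$ on $M_I$. By the spanning hypothesis there are $W_l\in\cV$ with $W_lz_{l'}=\delta_{ll'}$ near $m$. Start with any $V$ representing $\xi$ and subtract $\sum(Vz_l)W_l$. The coefficients vanish at $m$, so the value in $A_m$ is unchanged, and now $Vz=0$. Moreover $Vx_i$ is divisible by $x_i$, and $Vy$ vanishes where $x=0$. So $T$ is triangular with real eigenvalues.

It follows that $\ad V$ has real eigenvalues on each space of finite jets of vector fields at $m$, since it acts through $T$ on the quotients of the filtration by order of vanishing. It remains to see that $A_m$ is a quotient of the space of jets of elements of $\cV$, for jets of high enough order.

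Let $V_1,\dots,V_n$ be a local frame of $A$, and let $\rho=\prod_{i\in I}x_i$. Suppose that $W=\sum a_jV_j$ vanishes at $m$ to order greater than $\nu|I|$, as an ordinary vector field. By the finite type condition, $\rho^\nu a_j$ is a combination of the coordinate components of $W$ with smooth coefficients. So it also vanishes to order greater than $\nu|I|$, and therefore $a_j(m)=0$.
\end{proof}

\begin{lemma}\label{NoLimit}
If $0\ne\xi\in\fg_m$, then $\exp\xi\in G^m_m$ is not in the closure of the set of units.
\end{lemma}

\begin{proof}
Choose $V_1=V$ as in Lemma \ref{Real}, and $V_2,\dots,V_n\in\cV$ completing it to a frame of $A$ near $m$. For $a\in\bbR^n$ put $V_a=\sum a_jV_j$. Let $E(a,u)\in s^{-1}(u)$ be the image of the unit at $u$ under the time one flow of the right invariant vector field defined by $V_a$. Then $E(e_1,m)=\exp\xi$.

Up to right translation and the sign convention for $\ad$, the derivative of $E$ in $a$ at this point is the endomorphism $\int_0^1e^{t\ad V}dt$ of $A_m$. It is invertible because the eigenvalues of $\ad V$ are real. So $E$ is a local diffeomorphism near $(e_1,m)$.

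Suppose that $\exp\xi$ lies in the closure of the units. Since $M^\circ$ is dense, it is then a limit of units at points $u_i\in M^\circ$, and $u_i\to m$. For large $i$ these units equal $E(a_i,u_i)$ with $a_i\to e_1$. The integral curve $c_i$ of $V_{a_i}$ starting at $u_i$ therefore satisfies $c_i(1)=c_i(0)$. As $V$ vanishes at $m$, the curves $c_i$ converge to $m$ uniformly on $[0,1]$.

In coordinates, $w_i=\dot c_i$ solves $\dot w_i=DV_{a_i}(c_i)w_i$, and $DV_{a_i}(c_i)\to T$ uniformly. Thus
\begin{equation*}
0=\int_0^1w_i(t)\,dt=\Bigl(\int_0^1e^{tT}dt+o(1)\Bigr)w_i(0).
\end{equation*}
The matrix $\int_0^1e^{tT}dt$ is invertible, since $T$ has real eigenvalues. So $V_{a_i}(u_i)=w_i(0)=0$ for large $i$. This is impossible, because $a_i\neq0$ and the anchor is injective at the interior point $u_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AdmThm}]
We first show that $G^m_m$ is connected. The source fiber $s^{-1}(m)$ is a connected principal $G^m_m$-bundle over the orbit of $m$. So lifting loops gives a surjection from the fundamental group of the orbit onto $\pi_0(G^m_m)$. This settles the simply connected case.

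In the pull-back case let $c$ be a smooth loop at $m$ in the orbit. The submersion $p$ is a trivial fibration near the compact image of $c$. So $c$ extends to a smooth family of loops $c_u$, based at the points $u$ near $m$ and lying in the fibers of $p$. Their velocities lie in $\ker dp$, which is a subbundle of $A$. Hence they lift to paths in $s^{-1}(u)$ which start at the units and depend smoothly on $u$. The end points form a local section of both $r$ and $s$, so they are units. Thus $c$ has a closed lift, and $G^m_m$ is connected.

By Lemma \ref{Real}, $\ad\xi$ has only real eigenvalues on $\fg_m$ for every $\xi\in\fg_m$. A non-zero real semisimple Lie algebra contains elements with non-zero imaginary eigenvalues, so the Levi decomposition shows that $\fg_m$ is solvable. Its roots are real, so the exponential map of the corresponding simply connected group is bijective, by the theorem of Dixmier and Saito. By Lemma \ref{NoLimit}, the covering map from that group to $G^m_m$ has trivial kernel. This proves (iii).

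Finally, a limit of units lies in an isotropy group. The interior isotropy groups are trivial, and every element of a boundary isotropy group is an exponential. So Lemma \ref{NoLimit} shows that the set of units is closed. If a sequence $\gamma_i$ has limits $\gamma$ and $\gamma'$, then $\gamma^{-1}\gamma'$ is a limit of the units $\gamma_i^{-1}\gamma_i$, and so $\gamma=\gamma'$. Hence $G$ is Hausdorff.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALMP} P.~Albin, \'E.~Leichtnam, R.~Mazzeo and P.~Piazza, \emph{The signature package on Witt spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012).

\bibitem{AM} P.~Albin and R.~Melrose, \emph{Fredholm realizations of elliptic symbols on manifolds with boundary II: fibered boundary}, arXiv:0905.0453.

\bibitem{ALN} B.~Ammann, R.~Lauter and V.~Nistor, \emph{Pseudodifferential operators on manifolds with a Lie structure at infinity}, Ann. of Math. \textbf{165} (2007).

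\bibitem{AR} C.~Anantharaman-Delaroche and J.~Renault, \emph{Amenable groupoids}, L'Enseignement Math\'ematique, Geneva, 2000.

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The index problem for manifolds with boundary}, Differential Analysis (Bombay Colloquium), Oxford Univ. Press, 1964.

\bibitem{Bauval} A.~Bauval, \emph{$RKK(X)$-nucl\'earit\'e (d'apr\`es G.~Skandalis)}, K-Theory \textbf{13} (1998).

\bibitem{BL} K.~Bohlen and J.-M. Lescure, \emph{A geometric approach to K-homology for Lie manifolds}, arXiv:1904.04069.

\bibitem{CLV} P.~Carrillo Rouse, J.-M. Lescure and M.~Vel\'asquez, \emph{On Fredholm boundary conditions on manifolds with corners I: Global corner's cycles obstructions}, arXiv:1910.11049.

\bibitem{CNQ} C.~Carvalho, V.~Nistor and Y.~Qiao, \emph{Fredholm conditions on non-compact manifolds: theory and examples}, arXiv:1703.07953.

\bibitem{CDR} R.~Conlon, A.~Degeratu and F.~Rochon, \emph{Quasi-asymptotically conical Calabi--Yau manifolds}, Geom. Topol. \textbf{23} (2019).

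\bibitem{Connes} A.~Connes, \emph{An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\bbR$}, Adv. Math. \textbf{39} (1981).

\bibitem{ConnesBook} A.~Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem{Debord} C.~Debord, \emph{Holonomy groupoids of singular foliations}, J. Differential Geom. \textbf{58} (2001).

\bibitem{DLR} C.~Debord, J.-M. Lescure and F.~Rochon, \emph{Pseudodifferential operators on manifolds with fibred corners}, Ann. Inst. Fourier \textbf{65} (2015).

\bibitem{DS} C.~Debord and G.~Skandalis, \emph{Blowup constructions for Lie groupoids and a Boutet de Monvel type calculus}, arXiv:1705.09588.

\bibitem{EM} H.~Emerson and R.~Meyer, \emph{Dualities in equivariant Kasparov theory}, New York J. Math. \textbf{16} (2010), 245--313.

\bibitem{EMM} C.~Epstein, R.~Melrose and G.~Mendoza, \emph{Resolvent of the Laplacian on strictly pseudoconvex domains}, Acta Math. \textbf{167} (1991).

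\bibitem{Gabe} J.~Gabe, \emph{Lifting theorems for completely positive maps}, arXiv:1508.00389.

\bibitem{HR} N.~Higson and J.~Roe, \emph{Analytic K-homology}, Oxford Univ. Press, 2000.

\bibitem{Kas} G.~Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988).

\bibitem{KR} C.~Kottke and F.~Rochon, \emph{Quasi-fibered boundary pseudodifferential operators}, arXiv:2103.16650.

\bibitem{LGR} C.~Laurent-Gengoux and L.~Ryvkin, \emph{The neighborhood of a singular leaf}, J. \'Ec. polytech. Math. \textbf{8} (2021).

\bibitem{Mazzeo} R.~Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations \textbf{16} (1991).

\bibitem{MM} R.~Mazzeo and R.~Melrose, \emph{Pseudodifferential operators on manifolds with fibred boundaries}, Asian J. Math. \textbf{2} (1998).

\bibitem{MR} R.~Melrose and F.~Rochon, \emph{Index in K-theory for families of fibred cusp operators}, K-Theory \textbf{37} (2006), 25--104.

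\bibitem{MN} R.~Meyer and R.~Nest, \emph{The Baum--Connes conjecture via localisation of categories}, Topology \textbf{45} (2006).

\bibitem{NSS1} V.~Nazaikinskii, A.~Savin and B.~Sternin, \emph{On the homotopy classification of elliptic operators on stratified manifolds}, arXiv:math/0608332.

\bibitem{NSS2} V.~Nazaikinskii, A.~Savin and B.~Sternin, \emph{Elliptic theory on manifolds with corners I, II}, arXiv:math/0608353 and math/0608354.

\bibitem{Nistor} V.~Nistor, \emph{An index theorem for gauge-invariant families: the case of solvable groups}, Acta Math. Hungar. \textbf{99} (2003).

\bibitem{NWX} V.~Nistor, A.~Weinstein and P.~Xu, \emph{Pseudodifferential operators on differential groupoids}, Pacific J. Math. \textbf{189} (1999), 117--152.

\bibitem{So} B.~K. So, \emph{K-theory and index formulas for boundary groupoid $C^*$-algebras}, arXiv:1804.10426.

\bibitem{Thiry} F.~Thiry, \emph{Geometric obstructions to fully ellipticity for families of manifolds with corners}, arXiv:2601.19576.

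\bibitem{Yorke} J.~Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. \textbf{22} (1969).

\end{thebibliography}

\end{document}
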